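# A short proof of Grossman's classification of noncommuting quadrilaterals of type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grossman classified the irreducible noncommuting quadrilaterals of hyperfinite II₁ factors whose two lower inclusions are supertransitive of index less than 4. They are the Goodman–de la Harpe–Jones (GHJ) quadrilaterals for $D_n$ at the trivalent vertex. We give a short elementary proof. Its main step is a dimension count in an algebra of dimension at most five.

## 1. Introduction

A *quadrilateral* $(N,P,Q,M)$ consists of II₁ factors $N\subset P,Q\subset M$ with $[M:N]<\infty$, $P\cap Q=N$ and $P\vee Q=M$. Call it *admissible* if

- it is irreducible: $N'\cap M=\mathbb C$;
- it is noncommuting: $E_PE_Q\ne E_QE_P$ for the trace-preserving expectations;
- $N\subset P$ and $N\subset Q$ are supertransitive (have principal graphs of type $A$) and have index less than 4.

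An isomorphism of quadrilaterals is an isomorphism of the top factors that matches the other three. For $n\ge4$, let $\mathcal G_n$ be the GHJ subfactor for $D_n$ at the trivalent vertex, with the intermediate subfactors attached to the two short legs. We recall its definition in §5.

**Theorem** (Grossman [G]). *Each $\mathcal G_n$ is an admissible hyperfinite quadrilateral, with*
$$[P:N]=[Q:N]=4\cos^2\frac{\pi}{2n-2}.$$
*Every admissible hyperfinite quadrilateral is isomorphic to exactly one $\mathcal G_n$. In particular, there is exactly one with $[P:N]=4\cos^2(\pi/h)$ for each even $h\ge6$, and there is none for odd $h$.*

**Previous work.** Grossman shows that $M$ is generated by a *fork*: a Temperley–Lieb sequence with two orthogonal initial projections $p\in P$ and $q\in Q$. His proof has three stages.

1. The angle between $P$ and $Q$ is computed from fusion rules, the Pimsner–Popa multiplicity bound, and the trace formulas and decomposition of $L^2(PQ)$ in [GJ].
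2. The projection $q$ is obtained by a planar algebra calculation, using Bisch's exchange relation and Landau's theorem on coproducts of biprojections.
3. Uniqueness and the parity of $h$ are deduced from the Evans–Gould theorem on presentations of AF algebras of $T$-shaped graphs [EG].

Grossman and Izumi [GI] later computed the angle for all 3-supertransitive lower inclusions, using Q-systems and the second cohomology of subfactors. Results related to stage 3 include Sakuramoto's work on extensions of Jones projections [S] and the classification of Markov towers [CHPS]. Both [GI] and [X] quote the theorem from [G], and I know of no other complete proof.

**What is new.** The contribution is a simpler proof.

- Lemma 1 replaces stages 1 and 2. It finds $q$ by counting the four corners of an algebra of dimension at most five, and gets $pq=0$ directly from irreducibility. It needs no angles, fusion rules, planar algebras or Q-systems. The angle becomes a corollary.
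- The Evans–Gould theorem is no longer needed. Our fork comes with a Markov trace, so we need not classify representations of the fork relations or find a Bratteli diagram for them. Two short inductions suffice (Lemmas 2 and 3).

In §6 we also show that, without hyperfiniteness, the inclusion $N\subset P$ determines the whole quadrilateral.

The strategy of looking for a fork is Grossman's. The first step of Lemma 1 is the Schur's lemma observation of [GJ], and averaging over a Pimsner–Popa basis is a standard device. Lemmas 2 and 3 adapt Jones's word reduction and trace recursion [J] (see also [W]), and their conclusions are known from [EG]. All of these steps are proved below.

## 2. Standard facts

Besides the GHJ construction itself, the proof uses only the following facts about a single subfactor. Throughout, a product of subspaces means the linear span of the products. A *TL sequence* with parameter $\tau$ is a sequence of projections with $e_ie_{i\pm1}e_i=\tau e_i$ and $e_ie_j=e_je_i$ for $|i-j|\ge2$.

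**Tunnels** [J, PP]. An inclusion $N\subset P$ of II₁ factors of index $\tau^{-1}\in(1,\infty)$ has a tunnel
$$P=N_{-1}\supset N=N_0\supset N_1\supset N_2\supset\cdots,$$
in which $N_{k-1}$ is the basic construction of $N_{k+1}\subset N_k$. The Jones projections $e_k\in N_{k+1}'\cap N_{k-1}$, $k\ge0$, form a TL sequence with parameter $\tau$ and satisfy
$$\operatorname{tr}(e_k)=\tau,\qquad N_{k-1}=N_ke_kN_k,\qquad e_kxe_k=E_{N_{k+1}}(x)e_k\quad(x\in N_k).$$
There is a finite Pimsner–Popa basis $u_i\in N$ over $N_1$:
$$x=\sum_iu_iE_{N_1}(u_i^*x)=\sum_iE_{N_1}(xu_i)u_i^*\qquad(x\in N).$$

**Supertransitivity.** If $N\subset P$ is supertransitive, then
$$N_k'\cap N_{j-1}=\operatorname{alg}(1,e_j,\dots,e_{k-1})\qquad(0\le j\le k).\tag{1}$$
In particular $N_k'\cap N_{k-1}=\mathbb C$. Also, the $N$-bimodule $L^2(P)\ominus L^2(N)$ is irreducible, so no von Neumann algebra lies strictly between $N$ and $P$.

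**Jones's subfactors** [J; GHJ, Ch. 4]. Let $e_0,e_1,\dots$ be a TL sequence in a II₁ factor, with $\tau^{-1}=4\cos^2(\pi/h)$ and $h\ge4$. Suppose $\operatorname{tr}(xe_k)=\tau\operatorname{tr}(x)$ for all $k\ge0$ and $x\in\operatorname{alg}(1,e_0,\dots,e_{k-1})$. Then the algebras $N_{k-1}=\{e_k,e_{k+1},\dots\}''$ form a tunnel for a supertransitive inclusion of index $\tau^{-1}$.

**Generating tunnels** [P]. A finite-depth inclusion of hyperfinite II₁ factors has a tunnel with $N=(\bigcup_kN_k'\cap N)''$. For a supertransitive inclusion of index less than 4, (1) then gives $N=\{e_1,e_2,\dots\}''$. This fact is used in the same way in [G].

## 3. Finding the fork

**Definition.** Let $p,q,e_1,e_2,\dots$ be projections in a II₁ factor. Put $B_0=\mathbb C1$ and $B_k=\operatorname{alg}(1,p,q,e_1,\dots,e_{k-1})$ for $k\ge1$. The projections form a *fork* with parameter $\tau$ if

- **(F1)** $pq=0$ and $\operatorname{tr}(p)=\operatorname{tr}(q)=\tau$;
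- **(F2)** $p,e_1,e_2,\dots$ and $q,e_1,e_2,\dots$ are TL sequences with parameter $\tau$;
- **(F3)** $\operatorname{tr}(xe_k)=\tau\operatorname{tr}(x)$ for $k\ge1$ and $x\in B_k$.

**Lemma 1.** *Let $(N,P,Q,M)$ be admissible. Fix any tunnel for $N\subset P$, and put $p=e_0$ and $\tau=[P:N]^{-1}$. There is a projection $q\notin P$ such that $Q=(N\cup\{q\})''$ and $p,q,e_1,e_2,\dots$ is a fork with parameter $\tau$.*

*Proof.* Noncommutativity gives $P\ne N\ne Q$. For $x\in N_k'\cap M$, the element $E_{N_{k-1}}(x)$ lies in $N_k'\cap N_{k-1}=\mathbb C$. Since $e_k\in N_{k-1}$, it follows that
$$\operatorname{tr}(xe_k)=\tau\operatorname{tr}(x)\qquad(x\in N_k'\cap M).\tag{2}$$

*Step 1: comparing relative commutants.* The kernel of $E_Q$ on $L^2(P)$ is a subbimodule of the irreducible $N$-bimodule $L^2(P)\ominus L^2(N)$. If it were the whole bimodule, then $E_QE_P=E_N$, and taking adjoints would give $E_PE_Q=E_N$. So $E_Q$ is injective on $P$. Likewise $E_P$ is injective on $Q$.

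These are $N$-bimodule maps, so they embed $N_k'\cap P$ and $N_k'\cap Q$ in each other. The first space is finite-dimensional, so $E_Q$ maps it bijectively onto the second. By (1),
$$N_1'\cap P=\operatorname{span}\{1,p\},\qquad N_2'\cap P=\operatorname{span}\{1,p,e_1,pe_1,e_1p\}.$$
Hence $N_1'\cap Q=\operatorname{span}\{1,E_Q(p)\}$ has dimension 2, and $C=N_2'\cap Q$ has dimension at most 5.

*Step 2: counting corners.* Let $q$ and $1-q$ be the minimal projections of $N_1'\cap Q$. They do not commute with $e_1$, because $N_1$ and $e_1$ generate $N$ and $N'\cap M=\mathbb C$. Since $q,e_1\in C$, all four corners
$$qCq,\qquad qC(1-q),\qquad (1-q)Cq,\qquad (1-q)C(1-q)$$
of $C$ are nonzero. As $\dim C\le5$, one of the two diagonal corners is one-dimensional. Choose the labels so that $qCq=\mathbb Cq$.

Then $qe_1q$ is a multiple of $q$, and (2) gives $qe_1q=\tau q$. Next,
$$e_1E_Q(p)e_1=E_Q(e_1pe_1)=\tau e_1.$$
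Since $q\in\operatorname{span}\{1,E_Q(p)\}$, the positive element $e_1qe_1$ is a multiple of $e_1$. Its norm is $\|qe_1\|^2=\|qe_1q\|=\tau$. Thus
$$qe_1q=\tau q,\qquad e_1qe_1=\tau e_1.$$
Taking traces gives $\operatorname{tr}(q)=\tau$. Also $q$ commutes with $e_2,e_3,\ldots\in N_1$, so (F2) holds. Since $B_k\subset N_k'\cap M$, (2) gives (F3).

We have $q\notin N$ because $N_1'\cap N=\mathbb C$. Therefore $N$ and $q$ generate $Q$. Since $P\cap Q=N$, we also have $q\notin P$.

*Step 3: orthogonality.* Write $E=E_{N_1}$ and put $z=\sum_iu_i\,qp\,u_i^*$. As $qp$ commutes with $N_1$, for $x\in N$ we have
$$xz=\sum_{i,j}u_jE(u_j^*xu_i)\,qp\,u_i^*=\sum_{i,j}u_j\,qp\,E(u_j^*xu_i)u_i^*=zx.$$
So $z\in N'\cap M$ is a scalar. Using $pu_i^*p=E(u_i^*)p$, we get
$$zp=\sum_iu_iE(u_i^*)\,qp=qp.$$
If $z\neq0$, then $p=z^{-1}qp$, so $p\le q$. The traces are equal, so $q=p\in P$, a contradiction. Hence $qp=0$, and (F1) holds. ∎

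## 4. Uniqueness and parity

In any fork, $e_k$ commutes with $B_{k-1}$. Moreover, for $k\ge1$,
$$e_kB_ke_k\subset B_{k-1}e_k,\qquad B_{k+1}=B_k+B_ke_kB_k.\tag{3}$$
Indeed, the first formula holds for $k=1$ because $B_1=\operatorname{span}\{1,p,q\}$. For any $k$, the first formula shows that $B_k+B_ke_kB_k$ is an algebra, which gives the second. The second gives the first for $k+1$, since
$$e_{k+1}(a+be_kc)e_{k+1}=(a+\tau bc)e_{k+1}\qquad(a,b,c\in B_k).$$
In particular, each $B_k$ is finite-dimensional.

**Lemma 2.** *Two forks with the same parameter generate isomorphic von Neumann algebras, by an isomorphism matching the generators.*

*Proof.* The rewriting of words in (3) uses only the relations, so it is the same for both forks. By (F1) the traces agree on $B_1$. By (F3),
$$\operatorname{tr}(a+be_kc)=\operatorname{tr}(a)+\tau\operatorname{tr}(cb)\qquad(a,b,c\in B_k).$$
By induction, every word in the generators has the same trace in both forks. The traces are faithful and normal, so the GNS construction gives the isomorphism. ∎

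**Lemma 3.** *If a fork has $\tau^{-1}=4\cos^2\theta$ with $0<\theta<\pi/2$, then $\theta=\pi/(2m)$ for an integer $m\ge2$.*

*Proof.* Put $f_0=1$ and, for $k\ge1$,
$$f_k=1-(p\vee q\vee e_1\vee\dots\vee e_{k-1})\in B_k.$$
Then $f_k\le f_{k-1}$ and $f_kB_k=\mathbb Cf_k$. Let $t_k=\operatorname{tr}(f_k)$, so that $t_0=1$ and $t_1=1-2\tau$.

Suppose $k\ge1$ and $t_k>0$. By (3),
$$e_kf_ke_k=f_{k-1}e_kf_ke_k\in f_{k-1}B_{k-1}e_k=\mathbb Cf_{k-1}e_k.$$
This element is nonzero, as its trace is $\tau t_k$. So the right support of $f_ke_k$ is the projection $f_{k-1}e_k$. Its left support is $f_k-f_k\wedge(1-e_k)=f_k-f_{k+1}$. The two supports have equal trace, whence
$$t_{k+1}=t_k-\tau t_{k-1}.$$

Put $s_k=(2\cos\theta)^k\,t_k\cos\theta\ge0$. Then $s_0=\cos\theta$ and $s_1=\cos2\theta$. For $k\ge1$ we have $s_{k+1}=2s_k\cos\theta-s_{k-1}$ whenever $s_k>0$.

Let $m\ge2$ be the least integer with $m\theta\ge\pi/2$. Since $\cos j\theta>0$ for $1\le j<m$, induction gives $s_k=\cos((k+1)\theta)$ for $k\le m-1$. Thus $\cos m\theta\ge0$. As $\pi/2\le m\theta<\pi$, this forces $m\theta=\pi/2$. ∎

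## 5. Proof of the theorem

### The GHJ subfactor

We recall the construction in its path form [GHJ, Ch. 4; EK, Ch. 11]. Let $o$ be the trivalent vertex of $D_n$. Let $\mu$ be the positive eigenvector of the adjacency matrix with $\mu(o)=1$. Its eigenvalue is $\delta=2\cos\frac{\pi}{2n-2}$. Put $\tau=\delta^{-2}$.

Write paths as sequences of vertices. The algebra $S_k$ has matrix units $[\xi,\eta]$, where $\xi,\eta$ are paths of length $k$ from $o$ to a common vertex $v$. The inclusion $S_k\subset S_{k+1}$ and the trace are given by
$$[\xi,\eta]=\sum_{w\sim v}[\xi w,\eta w],\qquad \operatorname{tr}[\xi,\xi]=\delta^{-k}\mu(v).$$
For $k\ge1$, put
$$e_k=\sum_{\xi}\ \sum_{a,b\sim v}\frac{\sqrt{\mu(a)\mu(b)}}{\delta\,\mu(v)}\,[\xi av,\xi bv]\in S_{k+1},$$
where $\xi$ runs over paths of length $k-1$ from $o$, and $v$ is the endpoint of $\xi$.

The $e_k$ form a TL sequence with parameter $\tau$. Each $e_k$ commutes with $S_{k-1}$, and $\operatorname{tr}(xe_k)=\tau\operatorname{tr}(x)$ for $x\in S_k$. The GHJ subfactor is
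$$N=\{e_1,e_2,\dots\}''\subset M=\Big(\bigcup_kS_k\Big)''.$$
It is an irreducible finite-index inclusion of hyperfinite II₁ factors [GHJ].

Let $\ell,\ell'$ be two distinct leaves adjacent to $o$. (For $n=4$ all choices are symmetric.) Following [GJ, G], put
$$p=[o\ell,o\ell],\quad q=[o\ell',o\ell'],\quad P=(N\cup\{p\})'',\quad Q=(N\cup\{q\})''.$$
This defines $\mathcal G_n=(N,P,Q,M)$.

### Each $\mathcal G_n$ is admissible

*The fork.* We have $pq=0$. Since $\mu(\ell)=\delta^{-1}$, we have $\operatorname{tr}(p)=\tau$. In $S_2$, the projections $p=[o\ell o,o\ell o]$ and $e_1$ have rank one and lie in the same matrix block. The diagonal entry of $e_1$ at $o\ell o$ is $\tau$, so $pe_1p=\tau p$ and $e_1pe_1=\tau e_1$. The same holds for $q$.

Since $B_k\subset S_k$, it follows that $p,q,e_1,\dots$ is a fork. By Jones's construction (§2), $N\subset P$ and $N\subset Q$ are supertransitive of index $\delta^2<4$.

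*Intersection.* The projection $q$ commutes with $N_1=\{e_2,e_3,\dots\}''$ but does not lie in $N_1'\cap P=\operatorname{span}\{1,p\}$. So $P\cap Q\ne Q$, and hence $P\cap Q=N$.

*Noncommutativity.* If $E_P$ and $E_Q$ commuted, then $E_P(q)=E_N(q)=\tau1$. This would give $\operatorname{tr}(pq)=\tau^2$, whereas $pq=0$.

*Generation.* Since $S_1=\operatorname{span}\{1,p,q\}$, to prove $P\vee Q=M$ it suffices to show that $S_{k+1}=\mathbb C1+S_ke_kS_k$ for $k\ge1$.

Suppose $v$ is the endpoint of a path $\xi$ of length $k-1$ from $o$. If $\alpha,\beta$ are paths of length $k$ from $o$ to neighbours $a,b$ of $v$, then
$$[\alpha,\xi a]\,e_k\,[\xi b,\beta]=\frac{\sqrt{\mu(a)\mu(b)}}{\delta\,\mu(v)}\,[\alpha v,\beta v].$$
So $S_ke_kS_k$ contains the whole block of $S_{k+1}$ at $v$. Any remaining block belongs to a vertex at distance $k+1\ge2$ from $o$. In $D_n$ there is at most one such vertex, and only one path of length $k+1$ reaches it. Adding $\mathbb C1$ supplies this one-dimensional block.

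### There are no others

Let $(N,P,Q,M)$ be admissible and hyperfinite. Choose a tunnel for $N\subset P$ with $N=\{e_1,e_2,\dots\}''$. Lemma 1 gives a fork with
$$P=\{p,e_1,e_2,\dots\}'',\quad Q=\{q,e_1,e_2,\dots\}'',\quad M=\{p,q,e_1,e_2,\dots\}''.$$
By Lemma 3, $\tau^{-1}=4\cos^2\frac{\pi}{2m}$ for some $m\ge2$. If $m=2$, then $\tau=1/2$ and $q=1-p\in P$, which is false. So $m\ge3$, and our fork has the same parameter as the fork generating $\mathcal G_{m+1}$.

The isomorphism of Lemma 2 matches generators, so it carries $(N,P,Q,M)$ onto $\mathcal G_{m+1}$. The $\mathcal G_n$ are pairwise nonisomorphic because their indices $[P:N]$ differ. ∎

## 6. Complements

This section is not needed for the theorem. In it, admissible quadrilaterals need not be hyperfinite. Lemmas 1 and 3 did not use hyperfiniteness, so we still have $[P:N]=4\cos^2\frac{\pi}{2n-2}$ for some $n\ge4$.

**The angle** (compare [G, GI]). The element $E_Q(p)$ lies in $\operatorname{span}\{1,q\}$, is annihilated by $q$, and has trace $\tau$. Hence
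$$E_Q(p-\tau)=-\frac{\tau}{1-\tau}(q-\tau).$$
The same holds with $P,p$ and $Q,q$ exchanged. So $E_PE_QE_P$ acts on the irreducible bimodule $L^2(P)\ominus L^2(N)$ as the scalar $\tau^2/(1-\tau)^2$. The unique nontrivial angle between $P$ and $Q$ is therefore $\cos^{-1}\frac1{[P:N]-1}$.

**Standard invariants.** The abstract of [G] states uniqueness up to isomorphism of standard invariants. This follows from the theorem by the usual reduction.

Step 1 of Lemma 1 and polar decomposition give $L^2(P)\cong L^2(Q)$ as $N$-bimodules. Since $P$ and $Q$ generate $M$, every irreducible summand of a tensor power of ${}_NL^2(M)_N$ occurs in a tensor power of ${}_NL^2(P)_N$. So $N\subset M$ has finite depth, and its standard invariant is realized by a hyperfinite subfactor [P].

Intermediate subfactors correspond to biprojections in the standard invariant [B]. This correspondence preserves inclusion, commutation and the principal graphs of the lower inclusions. The hyperfinite model is thus an admissible quadrilateral, and the theorem identifies it with $\mathcal G_n$.

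**Rigidity over one edge.** The next result shows that the generating tunnel is needed only to identify the single inclusion $N\subset P$.

**Proposition.** *If $(N,P,Q,M)$ and $(N,P,\tilde Q,\tilde M)$ are admissible, then the identity map of $P$ extends to an isomorphism of quadrilaterals.*

*Proof.* Apply Lemma 1 to both, with the same arbitrary tunnel, to obtain $q$ and $\tilde q$. We have $N_k=N_{k+1}e_{k+1}N_{k+1}$, and $N_{k+1}$ commutes with $e_1,\dots,e_k$. By induction, $N=N_ke_k\cdots e_1N_1$ for all $k\ge1$. Since $B_k$ commutes with $N_k$,
$$B_kNB_1=N_k\,B_ke_k\cdots e_1B_1\,N_1\subset NB_{k+1}N.$$
Thus every word in $p$, $q$ and elements of $N$ can be rewritten as a sum of terms $xby$, with $x,y\in N$ and $b\in B_k$ for some $k$. The same rewriting is valid with $\tilde q$ in place of $q$.

Since $E_N(b)\in N_k'\cap N$, we have $\operatorname{tr}(xby)=\operatorname{tr}(bc)$, where $c=E_{N_k'\cap N}(yx)$. By (1), $c\in\operatorname{alg}(1,e_1,\dots,e_{k-1})$. By the proof of Lemma 2, $\operatorname{tr}(bc)$ is unchanged when $q$ is replaced by $\tilde q$. The GNS construction now gives an isomorphism $M\to\tilde M$ that fixes $p$, fixes $N$ pointwise, and sends $q$ to $\tilde q$. ∎
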